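\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Lp}{{\rm L}_\varphi}
\newcommand{\Ke}{\mathcal K^n_e}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\begin{center}
{\Large\bf Sharp Volume Ratio Inequalities for\\ Orlicz-Legendre Ellipsoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{13cm}
{\bf Abstract} Zou and Xiong asked which origin-symmetric convex bodies $K\subset\R^n$ maximize $V(\Lp K)/V(K)$, where $\Lp K$ is the Orlicz-Legendre ellipsoid. It is shown that the maximizers are exactly the cross-polytopes whenever $\varphi(t)/t^p$ is nondecreasing for some $p\ge n^a$, with $a$ an absolute constant. The threshold cannot be lowered below the order $\sqrt n$. For arbitrary $\varphi$, parallelograms are maximizers in the plane, and cross-polytopes are maximizers up to a factor $c^n$ in every dimension.
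\end{minipage}
\end{center}

\section{\bf Introduction}

Two classical ellipsoids measure the size of an origin-symmetric convex body $K$ in $\R^n$. The \emph{Legendre ellipsoid} $\Gamma_2K$ records the second moments of $K$, and the \emph{L\"owner ellipsoid} ${\rm L}K$ is the ellipsoid of least volume containing $K$. They are the members $p=2$ and $p=\infty$ of a family ${\rm L}_pK$ studied by Yu, Leng and Wu \cite{YLW}, which Zou and Xiong \cite{ZX} extended to the Orlicz setting.

Let $\Phi$ be the class of convex, strictly increasing $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. The \emph{Orlicz-Legendre ellipsoid} $\Lp K$ has least volume among the origin-symmetric ellipsoids $E$ with
\begin{equation}\label{adm}
\int_{S^{n-1}}\varphi\Big(\frac{\rho_K}{\rho_E}\Big)\,dV_K^*\le\varphi(1),\qquad dV_K^*=\frac{\rho_K^n}{nV(K)}\,dS.
\end{equation}
Here $\rho$ denotes the radial function, and $\varphi(t)=t^p$ gives ${\rm L}_pK$. Write
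\[R_\varphi(K)=V(\Lp K)/V(K),\]
and let $\omega_n$ be the volume of the unit ball. The volume ratio inequalities of \cite[Theorems 8.2 and 8.3]{ZX} state that
\begin{equation}\label{old}
1\le R_\varphi(K)\le\frac{n!\,\omega_n}{2^n}.
\end{equation}
The upper bound is inherited from Barthe's sharp inequality for the L\"owner ellipsoid \cite{Barthe}, and it is not attained for any $\varphi$. Zou and Xiong therefore asked:

\smallskip
\noindent{\bf Problem.} \emph{Given $\varphi\in\Phi$, which origin-symmetric convex bodies maximize $R_\varphi$?}
\smallskip

Progress on this question has concentrated on $\varphi(t)=t^2$, where it asks for the largest isotropic constant of a symmetric body. Parallelograms are extremal in the plane \cite{BB}. Klartag and Lehec \cite{KL1,KL2} solved Bourgain's slicing problem, which determines the maximum up to a factor $c^n$. A recent preprint \cite{OAI} claims that simplices have the largest isotropic constant among all convex bodies; this does not identify the symmetric maximizers. For the limiting case $p=\infty$, B\"or\"oczky, Fodor and Hug \cite{BFH} proved a stability version of Barthe's inequality. To our knowledge, the Problem has not been solved for any $\varphi\in\Phi$ in any dimension $n\ge3$.

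This paper solves it, in every dimension, for all $\varphi$ that grow fast enough. Call $\varphi$ \emph{$p$-steep} if $\varphi(t)/t^p$ is nondecreasing. Examples are $t^p$ and, more generally, the $p$-th power of any function in $\Phi$. Let $\mu$ be the uniform probability measure on $\Delta=\conv\{e_1,\dots,e_n\}$, and define $\lambda_\varphi\in(0,1)$ by
\[\int_\Delta\varphi(|y|/\lambda_\varphi)\,d\mu(y)=\varphi(1).\]
Our main result, Theorem \ref{main}, is the following sharp form of the upper bound in \eqref{old}.

\smallskip
\emph{There is an absolute constant $a$ such that, if $\varphi\in\Phi$ is $p$-steep with $p\ge n^a$, then every origin-symmetric convex body $K\subset\R^n$ satisfies}
\begin{equation}\label{new}
R_\varphi(K)\le\lambda_\varphi^n\,\frac{n!\,\omega_n}{2^n},
\end{equation}
\emph{with equality if and only if $K$ is a cross-polytope.}
\smallskip

Barthe's inequality follows by letting $p\to\infty$. Some growth of the threshold is necessary, since in high dimensions the cube violates \eqref{new} for $\varphi(t)=t^p$ and $p\le c\sqrt n$. In particular, the case $p=2$, $n\ge3$ is not settled here.

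In Section 3, we show that the extreme points of a maximizer lie close to the vertices of a cross-polytope. This uses a stability estimate for Barthe's inequality with polynomial dependence on $n$, proved in Appendix A. It builds on Barthe's transport proof and on the approach to stability in \cite{BFH}, where the constant is $n^{-cn^3}$.

Stability alone cannot give an exact result for finite $p$. The exact comparison, which is the core of the paper, is made in Section 4. Comparing a body with an auxiliary polytope, after removing the linear part of the perturbation, is an idea used by Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ} for the volume product. The main theorem is deduced in Section 5.

In Section 6, we treat arbitrary $\varphi\in\Phi$. We prove \eqref{new} in the plane, by moving edges as Rademacher \cite{Rad} moves facets for the isotropic constant. We also observe that the theorems of Klartag-Lehec and Paouris give \eqref{new} in all dimensions up to a factor $c^n$.

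\section{\bf Preliminaries}

\subsection{Notations}
Throughout, $n\ge2$, and $\Ke$ is the class of origin-symmetric convex bodies in $\R^n$. We write $B$ for the closed unit ball, $\|\cdot\|_K$ for the norm with unit ball $K$, and $\one=(1,\dots,1)$. Put
\[C=\conv\{\pm e_1,\dots,\pm e_n\},\qquad v=V(C)=2^n/n!.\]
A \emph{cross-polytope} is an invertible linear image of $C$.

The letter $M$ denotes a \emph{polynomial constant}, that is, a number between $1$ and an absolute power of $n$. It may change from one occurrence to the next. We write $O(x)$ for a number, vector or matrix of norm at most $Mx$. A quantity is \emph{small} if it is at most $1/M$ for a suitable $M$. Thus $(1+x)^n=1+O(|x|)$ for small $|x|$. Exponential factors are always displayed.

\subsection{Orlicz-Legendre ellipsoids}
By \cite[Sections 4 and 5]{ZX}, $\Lp K$ exists, is unique, gives equality in \eqref{adm}, commutes with ${\rm GL}(n)$, and is continuous in $K$. By John's theorem and Blaschke's selection theorem, $R_\varphi$ therefore attains its maximum on $\Ke$. By symmetry $\Lp C=\lambda_\varphi B$, so the right side of \eqref{new} is $R_\varphi(C)$.

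Let $\varphi'$ be the right derivative of $\varphi$, and put
\[\psi(t)=\varphi(t)+\frac{t\varphi'(t)}n,\qquad J(K,E)=\int_K\big(\psi(\|x\|_E)-\varphi(1)\big)\,dx.\]
The function $\psi$ is strictly increasing and right-continuous, and $\psi\ge\varphi$. Since $(t^n\varphi(t))'=nt^{n-1}\psi(t)$, polar coordinates show that $J(K,E)/V(K)$ is the difference of the two sides of \eqref{adm}. Hence $J(K,\Lp K)=0$, and $J(K,E)\le0$ implies $V(\Lp K)\le V(E)$. The last inequality is strict if $J(K,E)<0$.

\subsection{Steep functions}
Convexity gives $ht\varphi'(t)\le\varphi((1+h)t)$. So, if $\varphi$ is $p$-steep and $0<h<1/2$, then
\begin{equation}\label{steep}
\psi(t)\le(1+h^{-1})e^{-ph}\varphi(t')\qquad\text{whenever }0\le t\le(1-2h)t'.
\end{equation}

The next lemma is proved in Appendix A.

\begin{lemma}\label{stab}
Suppose $K\in\Ke$, ${\rm L}K=B$ and $V(K)\le(1+\delta)v$, where $0<\delta\le1$. Then $K$ contains unit vectors $u_1,\dots,u_n$ with $|u_i\cdot u_j|\le M\delta^{1/4}$ for $i\ne j$.
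\end{lemma}

\section{\bf The shape of a maximizer}

In this section, $\varphi$ is $p$-steep, $h=p^{-1/2}$ is small, and $K$ maximizes $R_\varphi$ on $\Ke$.

\begin{lemma}\label{ext}
If $\Lp K=B$, then every extreme point $z$ of $K$ has $|z|>1-2h$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{steep} and right-continuity, $\psi(r)<\varphi(1)$ for some $r>|z|$. Remove from $K$ the open balls of radius $\eta$ about $\pm z$, and let $K_\eta$ be the convex hull of the rest. Since $z$ is extreme, $V(K_\eta)<V(K)$. As $\eta\to0$, we have $K_\eta\to K$ and $E_\eta:=\Lp K_\eta\to B$. Eventually $\|x\|_{E_\eta}<r$ on $K\setminus K_\eta$, so that $J(K,E_\eta)\le J(K_\eta,E_\eta)=0$. Then $V(E_\eta)\ge V(B)$ and $R_\varphi(K_\eta)>R_\varphi(K)$, a contradiction.
\end{proof}

\begin{lemma}\label{shell}
Let $\delta=Mp^{-1/4}$. If ${\rm L}K=B$, then $V(K)\le(1+\delta)v$, and all extreme points of $K$ have length at least $1-\delta$.
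\end{lemma}

\begin{proof}
Suppose $X\in\Ke$ and $\Lp X=B$. Let $z\in X$ have maximal length. The set $(1-h)z+hX$ lies in $X$, and its points have length at least $(1-2h)|z|$. So $J(X,B)=0$ gives $h^n\varphi((1-2h)|z|)\le\varphi(1)$. By steepness, $(1-2h)|z|\le h^{-n/p}\le e^{nh}$. Thus $X\subseteq\rho B$ with $\rho=1+Mh$.

First place $K$ so that $\Lp K=B$. Taking $X=K$ and $X=C/\lambda_\varphi$, we get $K\subseteq\rho B$ and $\lambda_\varphi^{-1}\le\rho$. From $R_\varphi(K)\ge R_\varphi(C)$ it follows that $V(K)\le\rho^nv$.

In suitable orthonormal coordinates, $\|x\|_{{\rm L}K}^2=\rho^{-2}\sum\nu_jx_j^2$. Since ${\rm L}K$ satisfies \eqref{adm}, we have $V({\rm L}K)\ge V(B)$, that is, $\prod\sqrt{\nu_j}\le\rho^n$. The ellipsoid obtained by replacing each $\nu_j$ by $(1+\nu_j)/2$ also contains $K$, so $\prod(1+\nu_j)/2\le\prod\nu_j$. Therefore
\[\prod_j\frac{1+\nu_j}{2\sqrt{\nu_j}}\le\rho^n=1+O(h).\]
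Each factor is at least $1$, so $\nu_j=1+O(\sqrt h)$. Consequently, a map taking ${\rm L}K$ to $B$ changes lengths and volumes by factors $1+O(\sqrt h)$. Lemma \ref{ext} completes the proof.
\end{proof}

\begin{theorem}\label{cluster}
Some linear image of $K$ contains $C$ and has each of its extreme points within $Mp^{-1/32}$ of a vertex of $C$.
\end{theorem}

\begin{proof}
Assume ${\rm L}K=B$. Take $u_1,\dots,u_n$ from Lemma \ref{stab}, with $\delta$ as in Lemma \ref{shell}, and apply the map $u_i\mapsto e_i$. Put $\eta=p^{-1/16}$. Now $K\supseteq C$, $V(K)=(1+O(\eta))v$, and each extreme point $z$ has length $1+O(\eta)$.

Let $\e$ be uniform on $\{-1,1\}^n$. Adding pyramids over the facets of $C$ gives
\[V(\conv(C\cup\{z\}))=v\big(1+\E(\e\cdot z-1)_+\big).\]
So $S=\e\cdot\bar z$, where $\bar z=z/|z|$, satisfies $\E(|S|-1)_+=O(\eta)$. Since $\E S^2=1$ and $S^2\le n$,
\[2\Big(1-\sum\bar z_j^4\Big)=\E(S^2-1)^2\le n\E|S^2-1|=2n\E(S^2-1)_+=O(\eta).\]
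Hence $\max_j\bar z_j^2\ge1-M\eta$, as required.
\end{proof}

\section{\bf Bodies close to the cross-polytope}

Fix a small $t_0>0$ and put $\sigma=t_0^2$. Throughout this section, $K\in\Ke$ contains $C$, and each extreme point of $K$ is within $\sigma^2$ of a vertex of $C$. Until $t_0$ is chosen in the proof of Theorem \ref{local}, the constants $M$ do not depend on it.

The plan is as follows. A number $\ell$ will measure how far $K$ is from a cross-polytope. The volume of $K$ differs from $v$ by $O(\ell)$, whereas the cap at one of the vertices loses height of order $\ell/t_0$. A diagonal map then restores the volume and shares this loss among all the vertices.

\subsection{Normalization}
Below, $\e$ ranges over $\{-1,1\}^n$, and $\E$ is the average over $\e$.

\begin{lemma}\label{norm}
After a linear map, $(1-\sigma)C\subseteq K\subseteq(1+\sigma)C$, and there are vectors $a_\e=-a_{-\e}$ with the following properties.

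\noindent(1) $|a_\e-\e|\le\sigma$, and $a_\e\cdot x\le1$ on $K$.

\noindent(2) The hyperplane $a_\e\cdot x=1$ contains, for each $j$, a point of $K$ within $\sigma$ of $\e_je_j$.

\noindent(3) $\E[a_\e\e^t]=I_n$.
\end{lemma}

\begin{proof}
Let $a_\e\cdot x=1$ support $K$ at the boundary point $r\e/n$, with $a_{-\e}=-a_\e$. Here $1\le r\le1+M\sigma^2$. The numbers $\e_j(a_\e)_j$ are at most $1$ and have sum $n/r$, so $a_\e=\e+O(\sigma^2)$. The corresponding face of $K$ has an extreme point near $\e_je_j$, since otherwise $\e_jx_j\le\sigma^2<r/n$ on that face. Finally, $U=\E[a_\e\e^t]=I_n+O(\sigma^2)$. Replace $K$ by $U^tK$ and $a_\e$ by $U^{-1}a_\e$.
\end{proof}

We keep this position. By (3), $x_i\pm x_j=\E[(\e_i\pm\e_j)\,a_\e\cdot x]$ for $i\ne j$. Since $\E|\e_i\pm\e_j|=1$,
\begin{equation}\label{pair}
|x_i|+|x_j|\le1\qquad(x\in K,\ i\ne j).
\end{equation}
Define $\alpha=\alpha(\e)$ and $b=b(\e)$ by $\alpha_j=1+b_j=\e_j(a_\e)_j$. They are even functions of $\e$, so conditioning on one sign does not change their distribution. By (3),
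\begin{equation}\label{walsh}
\E b_j=0,\qquad\E[b_j\e_j\e_k]=0\quad(k\ne j).
\end{equation}
Thus, given $\e_j=1$, the Walsh expansion of $b_j$ in the other signs has only terms of degree at least $2$. In particular, $b=0$ if $n=2$.

Let
\[Q_\e=\{x:\ \e_jx_j\ge0\text{ for all }j,\ a_\e\cdot x\le1\},\qquad Q=\bigcup_\e Q_\e.\]
Then $Q\supseteq K$, although $Q$ need not be convex. Put
\[\ell=\E|b|^2+V(Q\setminus K)/v.\]
We have $\ell\le M\sigma$, and $\ell=0$ only if $K=C$. Since $V(Q)/v=\E\prod\alpha_j^{-1}$, \eqref{walsh} gives
\begin{equation}\label{vol}
V(K)=(1+O(\ell))v.
\end{equation}

\subsection{Flat caps}
For a set $X$, let $f_i(X,t)=\frac2vV(X\cap\{x_i\ge1-t\})$. Thus $f_i(C,t)=t^n$ for $0\le t\le1$.

\begin{lemma}\label{level}
Let $t=t_0$ and $\gamma_i=f_i(Q\setminus K,t)$. Then

\noindent(1) $f_i(Q,t)\le t^n+\binom n2t^{n-2}\E b_i^2+Mt^{n-1}\ell$;

\noindent(2) $\gamma_i\ge2\binom n2t^{n-2}\E b_i^2-Mt^{n-1}\ell$;

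\noindent(3) $V(Q\setminus K)/v\le Mt^{2-n}\sum_i\gamma_i$.
\end{lemma}

\begin{proof}
In (1) and (2), take $i=1$ and condition on $\e_1=1$. Note that $\frac2v\sum_{\e_1=1}=n!\,\E$.

(1) The cap of $Q_\e$ is a simplex, and so
\[f_1(Q,t)=\E\Big[(t-(1-t)b_1)^n\prod\alpha_j^{-1}\Big].\]
Expand in $b$, using $|b|\le t^2$. The linear terms have mean zero. Apart from $t^n$ and $\binom n2t^{n-2}b_1^2$, the remaining terms are $O(t^{n-1}|b|^2)$.

(2) We may assume $n\ge3$. Fix $\e$ and $j\ge2$. Let $\e'$ be $\e$ with the $j$-th sign changed, and let $\alpha',b'$ correspond to $\e'$. In the coordinates $\xi_k=\e_kx_k$, consider
\[\Omega_j=\Big\{(\xi_2,\dots,\xi_n):\ 0\le\xi_j\le\sigma,\quad\xi_k>\sigma\ (k\ne1,j),\quad\sum_{k\ne1,j}\xi_k\le t-M\sigma\Big\}.\]
These sets are disjoint for different $j$. Above a point of $\Omega_j$, the hyperplanes $a_\e\cdot x=1$ and $a_{\e'}\cdot x=1$ have heights
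\[z=\frac{1-\sum_{k\ge2}\alpha_k\xi_k}{\alpha_1},\qquad z'=\frac{1-\sum_{k\ne1,j}\alpha'_k\xi_k+\alpha_j'\xi_j}{\alpha_1'}.\]
We have $z'\ge1-t$, so the points with $z'<\xi_1\le z$ belong to the cap of $Q_\e\setminus K$. With $D_j=b_1'-b_1$, we have $|D_j|\le2\sigma$ and
\[z-z'\ge D_j-Mt(|b|+|b'|)-2\xi_j.\]
Integrating first in $\xi_j$, we find that these points have volume at least
\[\frac{(t-M\sigma)^{n-2}}{4(n-2)!}\big(D_j-Mt(|b|+|b'|)\big)_+^2
\ge\frac{t^{n-2}}{4(n-2)!}\Big((D_j)_+^2-Mt(|b|^2+|b'|^2)\Big).\]
Each $D_j$ is symmetrically distributed. If $\hat b_1(S)$ are the Walsh coefficients of $b_1$, then \eqref{walsh} gives
\[\sum_{j\ge2}\E(D_j)_+^2=2\sum_S|S|\,\hat b_1(S)^2\ge4\E b_1^2.\]
Summing over $j$ and $\e$ proves (2).

(3) Fix $\e$. In the coordinates $y_j=\alpha_j\e_jx_j$, the simplex $Q_\e$ is $\conv(\{o\}\cup\Delta)$. The function $g=\|\cdot\|_K-1$ is convex on $\Delta$, and $0\le g\le M\sigma$. By Lemma \ref{norm} (2), it vanishes wherever $\min_jy_j\ge M\sigma$.

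The part of $Q_\e\setminus K$ in the cone over a Borel set $\omega\subseteq\Delta$ has volume
\[V(Q_\e)\int_\omega\big(1-(1+g)^{-n}\big)\,d\mu,\]
and the integrand lies between $ng/2$ and $ng$. For a suitable polynomial constant $M_1$, the part over $\Delta_i=\{y\in\Delta:y_i\ge1-t+M_1\sigma\}$ lies in $\{\e_ix_i\ge1-t\}$. So it suffices to prove
\begin{equation}\label{gap}
\int_\Delta g\,d\mu\le Mt^{2-n}\sum_i\int_{\Delta_i}g\,d\mu.
\end{equation}
Consider a slice $\{y\in\Delta:y_k=h\}$ with $h\le M\sigma$. It is an $(n-2)$-simplex with vertices $z_i=(1-h)e_i+he_k$, $i\ne k$. Let $r=t-M\sigma$, with $M$ large enough. Every point $y$ of the slice is a convex combination of the points $(1-r)z_i+ry$, and the $i$-th of these lies in $\Delta_i$. Hence
\[g(y)\le\sum_{i\ne k}g((1-r)z_i+ry).\]
These homotheties of the slice have Jacobian $r^{n-2}\ge t^{n-2}/2$. Integrating over the slice and over $h$, and summing over $k$, gives \eqref{gap}.
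\end{proof}

The Brunn-Minkowski inequality carries this information from the level $t_0$ to all smaller caps.

\begin{lemma}\label{flat}
There is an index $i_0$ such that, for $0<t\le t_0$ and all $i$,
\[f_i(K,t)\le(t+M\ell)^n,\qquad f_{i_0}(K,t)\le\Big(t-\frac{\ell}{Mt_0}\Big)_+^n.\]
\end{lemma}

\begin{proof}
We have $f_i(K,t_0)=f_i(Q,t_0)-\gamma_i$. Applying Lemma \ref{level} (1), and then (2) to three quarters of $\gamma_i$, gives
\[f_i(K,t_0)\le t_0^n-\Big[\tfrac12\tbinom n2t_0^{n-2}\E b_i^2+\tfrac14\gamma_i\Big]+Mt_0^{n-1}\ell.\]
By Lemma \ref{level} (3), the bracket is at least $t_0^{n-2}\ell/M$ for some $i=i_0$. Since $t_0$ is small, the functions $F_i=f_i(K,\cdot)^{1/n}$ satisfy
\[F_i(t_0)\le t_0+M\ell,\qquad F_{i_0}(t_0)\le t_0-\ell/(Mt_0).\]
By the Brunn-Minkowski inequality, $F_i$ is concave where it is positive. By \eqref{vol}, $F_i(1)=1+O(\ell)$. If $F_i(t)>0$, write $t_0=(1-\theta)t+\theta$ with $0\le\theta\le t_0$. Then
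\[(1-\theta)(F_i(t)-t)\le F_i(t_0)-t_0+M\theta\ell,\]
and both assertions follow.
\end{proof}

\subsection{Spherical caps}
For $t\le t_0$, let
\[m_i(X,t)=\tfrac2vV(\{x\in X:x_i>3/4,\ |x|>1-t\}),\qquad m(t)=m_i(C,t).\]
Suppose $x\in K$ and $|x|>1-t$. From $|x|^2\le\|x\|_\infty\|x\|_1$, some coordinate has $|x_i|=1-u$ with $u\le3t_0$. By \eqref{pair}, the others are at most $u$ in absolute value. So $|x|\le1-u+nu^2$, which implies
\begin{equation}\label{lens}
t>0\qquad\text{and}\qquad u<t+4nt^2.
\end{equation}
In particular, $V(K\setminus(1-t)B)=v\sum_im_i(K,t)$. Likewise, $V(C\setminus(1-t)B)=nv\,m(t)$.

A spherical cap exceeds the flat cap by its part in the thin region
\[\Lambda=\{x:3/4<x_1<1-t<|x|\}.\]
For $|\alpha-\one|\le\sigma$, put $S_\alpha=\{x\in[0,\infty)^n:\alpha\cdot x\le1\}$ and $G(\alpha)=n!\,V(S_\alpha\cap\Lambda)$. Assume $\tau:=1-\alpha_1(1-t)>0$. Parametrize $S_\alpha$ by
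\[x=\Big(\frac{1-r}{\alpha_1},\frac{rw_2}{\alpha_2},\dots,\frac{rw_n}{\alpha_n}\Big),\qquad0\le r\le1,\quad w_j\ge0,\quad\sum w_j\le1.\]
Put $q=\sum_j(\alpha_1w_j/\alpha_j)^2\in[0,2]$. Then $x\in\Lambda$ exactly when $\tau<r<r_*$, where $r_*$ is the smaller root of $(1-r)^2+qr^2=(1-\tau)^2$. We have $r_*=\tau+\tau^2\theta(\tau,q)$, where $\theta$ is analytic near $\{0\}\times[0,2]$ and does not depend on $n$. The Jacobian is $r^{n-1}\prod\alpha_j^{-1}$, so $G(\alpha)$ is the mean over $w$ of $(r_*^n-\tau^n)\prod\alpha_j^{-1}$. Therefore
\begin{equation}\label{G}
G(\alpha)=\tau^{n+1}\Theta(\tau,\alpha),
\end{equation}
where $\Theta$ and its derivatives of order at most two are $O(1)$. As $m(t)=t^n+G(\one)$, it follows that
\begin{equation}\label{m}
t^n\le m(t)\le2t^n,\qquad t^{n-1}\le m'(t)\le2nt^{n-1}\qquad(0<t\le t_0).
\end{equation}

\begin{lemma}\label{sph}
There is a polynomial constant $M_0$ such that, for $t\le t_0/2$ and all $i$,
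\[m_i(K,t)\le m(t+M_0\ell),\qquad m_{i_0}(K,t)\le m\Big(t-\frac\ell{M_0t_0}\Big).\]
\end{lemma}

\begin{proof}
By \eqref{lens}, we may assume $t>0$. If $t^2\le n^2\ell$, then \eqref{lens} gives $m_i(K,t)\le f_i(K,t+4nt^2)$ with $4nt^2\le M\ell$. The assertions then follow from Lemma \ref{flat} and \eqref{m}.

Now let $t^2>n^2\ell$. We claim that
\begin{equation}\label{claim}
m_i(K,t)\le f_i(K,t)+m(t)-t^n+Mt^{n-1}\ell.
\end{equation}
Take $i=1$ and condition on $\e_1=1$. Call $\e$ \emph{bad} if $|b_1|>t/n$, and \emph{good} otherwise. For good $\e$, we have $|\tau-t|\le t/n$ on the segment from $\one$ to $\alpha$. So \eqref{G} and Taylor's formula give
\[G(\alpha)\le G(\one)+\nabla G(\one)\cdot b+Mt^{n-1}|b|^2,\qquad|\nabla G(\one)|\le Mt^n.\]
For bad $\e$, the right side of the first inequality is nonnegative if $M$ is large enough, because $t<n|b|$. Since $\E b=0$ and $K\subseteq Q$, the good orthants contribute at most $G(\one)+Mt^{n-1}\ell$ to $\frac2vV(K\cap\Lambda)$.

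Bad orthants occur only if $n\ge3$. Their proportion is at most $n^2\ell/t^2$, and $\E[|b_1|1_{\rm bad}]\le n\ell/t$. By \eqref{lens}, each point of $K\cap\Lambda$ has the form $(1-u,x')$ with $t<u<t+4nt^2$, and $\|x'\|_1\le nu$ by \eqref{pair}. Put $r=(1+2/n)t$ and $\bar\e=(\e_2,\dots,\e_n)$. From $a_\e\cdot x\le1$ we obtain, for every $\bar\e$,
\[\bar\e\cdot x'\le u+n\sigma u+|b_1|\le r+|b_1|1_{\rm bad}.\]
Let $W\subset\R^{n-1}$ be the polytope defined by the outer inequalities, and let $C'$ be the standard cross-polytope in $\R^{n-1}$. Then $W\supseteq rC'$. With $h_W$ the support function, Minkowski's first inequality \cite[Theorem 7.2.1]{Sch} gives
\[V_{n-1}(W)\le V_{n-1}(C')\big(\E h_W(\bar\e)\big)^{n-1}\le V_{n-1}(C')(r+n\ell/t)^{n-1}.\]
Here $V_{n-1}(C')=nv/2$ and $n\ell/t^2\le1/n$. So $W\setminus rC'$ has volume at most $Mvt^{n-3}\ell$. The same bound holds for the part of $rC'$ in the bad orthants. Since $u$ ranges over an interval of length $4nt^2$, the bad orthants contribute at most $Mt^{n-1}\ell$. This proves \eqref{claim}.

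Finally, as $\ell<t^2/n^2$, Lemma \ref{flat} yields
\[f_i(K,t)\le t^n+Mt^{n-1}\ell,\qquad f_{i_0}(K,t)\le t^n-t^{n-1}\ell/(Mt_0).\]
Insert these in \eqref{claim}, and use \eqref{m} and the smallness of $t_0$.
\end{proof}

\begin{theorem}\label{local}
One can take $t_0=n^{-a_0}$, with $a_0$ an absolute constant, so that the following holds with $t_1=t_0/4$. If $K$ is not a cross-polytope, then there are $\ell>0$ and a linear image $K'$ of $K$ with $V(K')=v$ such that
\[d(s):=V(K'\setminus sB)-V(C\setminus sB)\]
satisfies

\noindent(1) $d(s)\le0$ for $s\ge1-t_1$;

\noindent(2) $d(s)\le-M^{-n}\ell$ for $1-t_1\le s\le1-t_1/2$;

\noindent(3) $d(s)\le M^n\ell$ for all $s>0$.
\end{theorem}

\begin{proof}
Let $D$ be the diagonal matrix with entries $d_i=1-2(M_0+3)\ell$ for $i\ne i_0$, and with $d_{i_0}>0$ chosen so that $K'=DK$ has volume $v$. By \eqref{vol}, $D=I_n+O(\ell)$.

Suppose $x\in K$ and $|Dx|>1-t$, where $t\le t_1$. Then $|x|>1-t_0/2$. So one coordinate $x_i$ is close to $\pm1$ and the others are $O(t_0)$, which gives $|Dx|\le d_i|x|+Mt_0^2\ell$. It follows that
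\[|x|>1-t+(M_0+2)\ell\quad\text{if }i\ne i_0,\qquad|x|>1-t-M\ell\quad\text{if }i=i_0.\]
For small $t_0$ we have $1/(M_0t_0)\ge M+2$. Lemma \ref{sph} then bounds the normalized volume of each of these caps by $m(t-2\ell)$. Hence
\[V(K'\setminus(1-t)B)\le(1+M\ell)\,nv\,m(t-2\ell)\le nv\,m(t-\ell).\]
The last step uses $m(t-\ell)-m(t-2\ell)\ge\ell\,m(t-2\ell)/(2t_0)$, which follows from \eqref{m}.

Only finitely many smallness conditions are imposed on $t_0$, so we may fix $t_0=n^{-a_0}$. Assertion (1) is now clear. Since $\ell\le t_1/4$, in the range of (2) we get $d(s)\le-nv\ell(t_1/4)^{n-1}$ from \eqref{m}. This proves (2).

For (3), write
\[H(\alpha)=n!\,V(S_\alpha\setminus sB)=\int_\Delta\big((\alpha\cdot y)^{-n}-(s/|y|)^n\big)_+\,d\mu(y).\]
From $K'\subseteq DQ$ we have $d(s)\le v\,\E[H(D^{-1}\alpha)-H(\one)]$, and $D^{-1}\alpha=\one+b+O(\ell)$. If $n=2$, then $b=0$, and (3) follows because $H$ is $M$-Lipschitz near $\one$.

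Let $n\ge3$. As $|y|^2=1/n+|y-\one/n|^2$ and $\dim\Delta\ge2$, the distribution of $|y|^2$ under $\mu$ has density at most $M^n$. For a small vector $\eta$, apply the inequality
\[(X+Y)_+\le X_++Y1_{X>0}+|Y|1_{|X|\le|Y|}\]
with $X=1-(s/|y|)^n$ and $Y=(1+\eta\cdot y)^{-n}-1=-n\,\eta\cdot y+O(|\eta|^2)$. The condition $|X|\le|Y|$ forces $|y|^2=s^2+O(|\eta|)$. Therefore
\[H(\one+\eta)\le H(\one)+c_s\cdot\eta+M^n|\eta|^2,\]
where the vector $c_s$ does not depend on $\eta$ and $|c_s|\le n$. For $\eta=D^{-1}\alpha-\one$, both $\E\eta$ and $\E|\eta|^2$ are $O(\ell)$. This proves (3).
\end{proof}

\section{\bf The sharp volume ratio inequality}

\begin{theorem}\label{main}
There is an absolute constant $a$ with the following property. Suppose $n\ge2$, and $\varphi\in\Phi$ is $p$-steep for some $p\ge n^a$. Then, for every $K\in\Ke$,
\[\frac{V(\Lp K)}{V(K)}\le\lambda_\varphi^n\,\frac{n!\,\omega_n}{2^n},\]
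with equality if and only if $K$ is a cross-polytope.
\end{theorem}

\begin{proof}
Cross-polytopes give equality, and $R_\varphi$ has a maximizer. So it suffices to show that every maximizer $K$ is a cross-polytope. Assume that one is not. If $a$ is large enough, Theorem \ref{cluster} shows that a linear image of $K$ satisfies the hypotheses of Section 4. Take $K'$, $\ell$ and $d$ from Theorem \ref{local}, and put $\Psi(s)=\psi(s/\lambda_\varphi)$.

Since $V(K')=V(C)$ and $J(C,\lambda_\varphi B)=0$, Fubini's theorem gives
\begin{align*}
J(K',\lambda_\varphi B)&=\int_{(0,\infty)}d(s)\,d\Psi(s)\\
&\le M^n\ell\,\Psi(1-t_1)-M^{-n}\ell\,\big(\Psi(1-t_1/2)-\Psi(1-t_1)\big).
\end{align*}
By \eqref{steep} with $h=t_1/4$,
\[\Psi(1-t_1)\le(1+4/t_1)\,e^{-pt_1/4}\,\Psi(1-t_1/2).\]
As $1/t_1$ is a polynomial constant, the factor on the right is less than $M^{-2n}/2$ once $a$ is a large enough absolute constant. Thus $J(K',\lambda_\varphi B)<0$. Hence $R_\varphi(K)=R_\varphi(K')<R_\varphi(C)$, a contradiction.
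\end{proof}

For $\varphi(t)=t^p$, the theorem takes the following form.

\begin{corollary}\label{moment}
Suppose $p\ge n^a$, $K\in\Ke$ and $V(K)=V(C)$. Then
\[\min_{T\in{\rm SL}(n)}\int_{TK}|x|^p\,dx\le\int_C|x|^p\,dx,\]
with equality if and only if $K$ is a cross-polytope.
\end{corollary}

The corollary fails for large $n$ and $1\le p\le c\sqrt n$, where $c>0$ is a small absolute constant. Indeed, for cubes and regular cross-polytopes, symmetry gives
\[\big(R_{t^p}(K)/\omega_n\big)^{1/n}=V(K)^{-1/n}\|\rho_K\|_{L^p(V_K^*)}.\]
For the cube, this is at least $(1-o(1))\sqrt{n/12}$ by the law of large numbers. For $C$, let $Y$ have independent standard exponential coordinates. Then $Y/\|Y\|_1$ has law $\mu$ and is independent of $\|Y\|_1$. So $\|\rho_C\|_{L^p(V_C^*)}\le(\E|Y|^p)^{1/p}/n$. The Poincar\'e inequality for $Y$ gives $(\E|Y|^p)^{1/p}\le\sqrt{2n}+c'p$ with $c'$ absolute (see \cite[Chapter 3]{Led}). The value for $C$ is therefore at most $(1+o(1))(\sqrt{2n}+c'p)/(2e)$. Since $\sqrt2/(2e)<1/\sqrt{12}$, the cube has the larger volume ratio.

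\section{\bf Arbitrary Orlicz functions}

In the plane, the inequality needs no growth condition.

\begin{theorem}\label{plane}
Suppose $\varphi\in\Phi$ and $K\in\mathcal K^2_e$. Then $R_\varphi(K)\le2\pi\lambda_\varphi^2/4$. Parallelograms give equality.
\end{theorem}

\begin{proof}
The bound is $R_\varphi(C)$. By continuity, we may assume that $K$ maximizes $R_\varphi$ among symmetric polygons with at most $2N$ vertices, and that $\Lp K=B$.

Let $F$ be an edge and $q$ an affine function on $F$. Move the line of $F$, and symmetrically that of $-F$, with initial outer normal velocity $q$. This gives polygons $K_u$ in the same class for $u$ near $0$. The function $J(K_u,E)$ is $C^1$ in $(u,E)$, because $\psi$ is monotone and an edge meets each ellipse in at most two points. We have
\[\partial_uJ(K_u,B)|_{u=0}=2\int_F(\psi(|x|)-\varphi(1))\,q,\qquad\partial_rJ(K,rB)|_{r=1}=:-\kappa<0.\]
Let $E_u=\Lp K_u$, which tends to $B$, and define $r_u$ by $J(K,r_uE_u)=0$. Comparing with $J(K_u,E_u)=0$ gives
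\[r_u=1-\frac{2u}\kappa\int_F(\psi(|x|)-\varphi(1))\,q+o(u).\]
Since $r_u^2V(E_u)\ge V(B)$, we have $1\ge R_\varphi(K_u)/R_\varphi(K)\ge r_u^{-2}V(K)/V(K_u)$ for both signs of $u$. Therefore
\[\int_F(\psi(|x|)-c_0)\,q=0,\qquad c_0=\varphi(1)+\frac\kappa{2V(K)}.\]

Parametrize $F$ by arc length $s\in[s_1,s_2]$, measured from the foot of the perpendicular from $o$. Then $\chi(s)=\psi(|x(s)|)-c_0$ is even and strictly increasing in $|s|$. Being orthogonal to all affine functions, it changes sign twice in $(s_1,s_2)$. So $s_1<0<s_2$, and $\chi>0$ between $|s_1|$ and $s_2$. Now $\int_{s_1}^{s_2}s\chi(s)\,ds=0$ forces $s_2=|s_1|$. Hence all vertices of $K$ lie on a circle centered at $o$. The mean of $\psi(|x|)$ over a chord of this circle is strictly decreasing in the length of the chord, and it equals $c_0$ on every edge. Thus $K$ is a regular polygon.

By the moment lemma of Fejes T\'oth \cite{FT}, among convex polygons of given area with at most $k$ sides, the regular $k$-gon centered at $o$ minimizes the integral of any increasing function of $|x|$. So the centered square $P$ with $V(P)=V(K)$ has $J(P,B)\ge J(K,B)=0$. As $\Lp P$ is a disc, it contains $B$. Hence $R_\varphi(K)\le R_\varphi(P)=R_\varphi(C)$.
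\end{proof}

In higher dimensions, two known theorems give the order of the maximum.

\begin{theorem}\label{order}
There is an absolute constant $c$ such that $R_\varphi(K)\le c^nR_\varphi(C)$ for all $\varphi\in\Phi$ and $K\in\Ke$.
\end{theorem}

\begin{proof}
Let $V(K)=1$, and let $X$ be uniform on $K$ with covariance $L_K^2I_n$. Klartag and Lehec \cite{KL1,KL2} proved that $L_K$ is bounded by an absolute constant. Paouris \cite{Pao} proved that $\Prob(|X|\ge c_1L_Kr)\le e^{-r}$ for $r\ge\sqrt n$, with $c_1$ absolute. Also, $K\subseteq(n+1)L_KB$ by \cite[Theorem 3.2.1]{BGVV}.

The vector $Y=X/\|X\|_K$ is independent of $\|X\|_K$, and $\Prob(\|X\|_K\ge1/2)\ge1/2$. So, for an absolute $c_2$,
\[|Y|\le c_2n/2,\qquad\Prob(|Y|>c_2r)\le e^{-2r}\quad(r\ge\sqrt n).\]
If $y$ has law $\mu$, then $n|y|\ge\sqrt n$, and $\Prob(n|y|>r)\ge(1-r/n)^{n-1}\ge e^{-2r}$ for $0\le r\le n/2$. Thus $|Y|$ is stochastically dominated by $c_2n|y|$. Since $|Y|$ has the law of $\rho_K$ under $V_K^*$, the ball $c_2n\lambda_\varphi B$ satisfies \eqref{adm}. Hence $R_\varphi(K)\le(c_2n)^nv\,R_\varphi(C)\le(2ec_2)^nR_\varphi(C)$.
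\end{proof}

No attempt has been made to optimize the exponent $a$. The example of the cube suggests the following question.

\smallskip
\noindent{\bf Problem.} \emph{Does Theorem \ref{main} hold for all $p\ge c\sqrt n$, when $c$ is a sufficiently large absolute constant?}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{stab}]
By John's theorem, there are unit vectors $u_1,\dots,u_N\in K$ and $c_i>0$ with $\sum c_iu_i\otimes u_i=I_n$. Put $\rho_{ij}=u_i\cdot u_j$. The Cauchy-Binet formula gives
\[\det\Big(\sum c_it_iu_i\otimes u_i\Big)=\sum_{|I|=n}\pi(I)\prod_{i\in I}t_i,\]
where $\pi$ is a probability measure on the $n$-element subsets of $\{1,\dots,N\}$. Let $I$ have law $\pi$. Differentiating at $t_1=\dots=t_N=1$ gives
\[\Prob(i\in I)=c_i,\qquad\Prob(i,j\in I)=c_ic_j(1-\rho_{ij}^2)\quad(i\ne j).\]

Let $g$ be the standard Gaussian density on $\R$. Let $T$ be the odd increasing map with $\frac12e^{-|T|}T'=g$, and put $w=\log T'$. The function $w$ is even and nonconstant. All its Gaussian moments are finite, since $\sqrt{2/\pi}\le T'(s)\le1+|s|$.

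Following Barthe \cite{Barthe}, consider $S(x)=\sum c_iT(x\cdot u_i)u_i$. It is injective because its derivative is positive definite, and $\|S(x)\|_K\le\sum c_i|T(x\cdot u_i)|$. Let $Z$ be a standard Gaussian vector independent of $I$, and put
\[w_i=w(Z\cdot u_i),\qquad\xi=\sum_{i\in I}w_i-\sum_ic_iw_i.\]
Substituting $y=S(x)$ in $n!\,V(K)=\int e^{-\|y\|_K}dy$, we obtain
\[1+\delta\ge\frac{V(K)}v\ge\E\Big[e^{-\sum c_iw_i}\det\Big(\sum c_ie^{w_i}u_i\otimes u_i\Big)\Big]=\E e^\xi.\]
We have $\E\xi=0$, $\E|\xi|^3\le M$ and $e^\xi-1-\xi\ge\xi^2/(2+|\xi|)$. The Cauchy-Schwarz inequality therefore gives
\[(\E\xi^2)^2\le\delta\,\E[\xi^2(2+|\xi|)]\le M\delta.\]

On the other hand, averaging first over $I$ and using $\sum_jc_j\rho_{ij}^2=1$,
\[\E\xi^2=\frac12\sum_{i,j}c_ic_j\rho_{ij}^2\,\E(w_i-w_j)^2.\]
The Hermite expansion of $w$ has only terms of even degree. Hence $\E(w_i-w_j)^2\ge2\varsigma(1-\rho_{ij}^2)$, where $\varsigma>0$ is the Gaussian variance of $w$, an absolute constant. Consequently,
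\[\E\sum_{i,j\in I,\ i\ne j}\rho_{ij}^2=\sum_{i,j}c_ic_j\rho_{ij}^2(1-\rho_{ij}^2)\le\varsigma^{-1}\E\xi^2\le M\sqrt\delta.\]
Some value of $I$ therefore indexes $n$ vectors with the required property.
\end{proof}

\end{document}
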